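# The Belavin–Drinfeld trichotomy for infinite-dimensional Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belavin and Drinfeld proved that a non-degenerate solution of the classical Yang–Baxter equation for a finite-dimensional simple Lie algebra is elliptic, trigonometric or rational. We prove this trichotomy for central simple complex Lie algebras of arbitrary dimension, and for homogeneous solutions over graded simple ones. We classify the elliptic solutions in the same generality. For loop algebras, every homogeneous non-degenerate solution comes from an acyclic sheaf of Lie algebras on a plane cubic curve. Elliptic solutions are no longer confined to type $A$: they exist for exactly eighteen affine types besides $A_n^{(1)}$, including all the exceptional ones.

## 1. Introduction

Let $L$ be a complex Lie algebra with a non-degenerate invariant symmetric form. We study the classical Yang–Baxter equation (CYBE)

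$$[r^{12}(u),r^{13}(u+v)]+[r^{13}(u+v),r^{23}(v)]+[r^{12}(u),r^{23}(v)]=0. \tag{1}$$

For $L$ simple and finite-dimensional, Belavin and Drinfeld [4] showed that a non-degenerate solution extends meromorphically to $\mathbb C$. Its poles form a group of rank $2$, $1$ or $0$, and it is accordingly elliptic, trigonometric or rational. The first case occurs only for $\mathfrak{sl}_n$, where it gives the solutions of Belavin [3].

The three cases match the three kinds of Weierstraß cubic. Following ideas of Cherednik [9] and Polishchuk [14], Burban and Henrich [8] obtained solutions from sheaves of Lie algebras $\mathcal A$ on such curves. The sheaves are *acyclic*, meaning $H^0(\mathcal A)=0=H^1(\mathcal A)$, and the solution is the composition

$$\mathcal A|_x\xrightarrow{\ \mathrm{res}_x^{-1}\ }H^0(\mathcal A(x))\xrightarrow{\ \mathrm{ev}_y\ }\mathcal A|_y. \tag{2}$$

Burban and Galinat [7] extended the construction, and Abedin [1] reversed it to give a geometric proof of the trichotomy. These proofs use the finite dimension of $L$ in an essential way. We show that the trichotomy itself does not depend on it.

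Let $L$ be graded by an abelian group, possibly the trivial one. We call $L$ *central graded simple* if

- $[L,L]\neq0$, and the only graded ideals are $0$ and $L$;
- every degree-preserving linear map commuting with all $\operatorname{ad}x$ is a scalar.

In countable dimension the second condition follows from the first, by Dixmier's form of Schur's lemma. Thus all simple Lie algebras of countable dimension qualify, as do loop and multiloop algebras with their natural gradings.

Contraction in the first factor turns a tensor $r(u)$ into an operator $R(u)$. A *solution* will mean a degree-preserving linear map $R:L\to L\otimes\mathbb C((u))$ such that $R(u)a\in a/u+L\otimes\mathbb C[[u]]$ and

$$[R(u+v)a,R(v)b]=R(u+v)[a,R(-u)b]+R(v)[R(u)a,b]\qquad(a,b\in L). \tag{3}$$

This makes sense without an invariant form. If a form is given, $R$ is *unitary* when $\langle R(u)a,b\rangle=-\langle a,R(-u)b\rangle$. Up to a scalar, unitary solutions are exactly the homogeneous solutions of (1) that are *non-degenerate* in the following sense: they have a pole at $0$ and their values generate $L$ (Lemma 2.1).

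Our tensor products are algebraic, so each $R(u)a$ lies in a finite-dimensional subspace depending on $a$. In countable dimension this is automatic for an $L$-valued function with holomorphic coordinates on a punctured disc. Indeed, uncountably many of its values lie in one finite-dimensional coordinate subspace, and hence all of them do. We do not assume that $R$ preserves any finite-dimensional subspace.

Two operations preserve (3). One is the rescaling $R(u)\mapsto\kappa R(\kappa u)$ with $\kappa\in\mathbb C^*$. The other is the gauge transformation $R(u)\mapsto e^{uD}R(u)$, where $D$ is a locally finite derivation of degree zero commuting with $R$. Solutions related by these operations are *equivalent*.

**Theorem A.** *Let $R$ be a solution for a central graded simple Lie algebra $L$. Then every $R(u)a$ converges and extends meromorphically to $\mathbb C$. The poles are simple and form a discrete subgroup $\Gamma$. There is a locally finite action $\sigma$ of $\Gamma$ by degree-preserving automorphisms of $L$ such that*

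$$R(u+\gamma)=\sigma_\gamma R(u)=R(u)\sigma_\gamma. \tag{4}$$

*Up to equivalence, exactly one of the following holds.*

- *(Elliptic.) $\Gamma$ is a lattice.*
- *(Trigonometric.) $\Gamma=2\pi i\mathbb Z$, and $\sigma_{2\pi i}$ is diagonalizable. If $\sigma_{2\pi i}a=e^{2\pi ic}a$, then $R(u)a\in\frac{e^{cu}}{e^u-1}L[e^{\pm u}]$. If $L$ is finitely generated, one can arrange that $R$ is rational in $e^{u/n}$ for some $n$.*
- *(Rational.) $\Gamma=0$, and $R(u)a\in a/u+L[u]$ for all $a$.*

Call an action $\sigma$ of a lattice $\Gamma$ *non-resonant* if there are no $a\ne0$ and $c\in\mathbb C$ with $\sigma_\gamma a=e^{c\gamma}a$ for all $\gamma\in\Gamma$.

**Theorem B.** *The map $R\mapsto\sigma$ is a bijection from the elliptic solutions with pole lattice $\Gamma$ to the non-resonant, locally finite actions of $\Gamma$ by degree-preserving automorphisms of $L$. Its inverse is the construction (2), applied to the flat sheaf of Lie algebras on $\mathbb C/\Gamma$ with monodromy $\sigma$. If $L$ has an invariant form, then $R$ is unitary if and only if $\sigma$ preserves it.*

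Now let $\mathfrak g$ be a finite-dimensional simple Lie algebra and $\nu$ an automorphism of finite order $\ell$. Let $\mathfrak g_m$ be the eigenspace of $\nu$ for $e^{2\pi im/\ell}$. The $\mathbb Z$-graded loop algebra

$$L(\mathfrak g,\nu)=\bigoplus_{m\in\mathbb Z}\mathfrak g_mt^m$$

is the derived algebra of an affine Kac–Moody algebra modulo its centre. Its type is $X^{(k)}$, where $X$ is the type of $\mathfrak g$ and $k$ is the order of $\nu$ in $\operatorname{Out}(\mathfrak g)$ [11, Chapter 8]. Its invariant form is the constant term of the Killing form.

**Theorem C.** *For loop algebras the following hold.*

1. *Every unitary solution is given by (2) for a graded acyclic sheaf of Lie algebras on a Weierstraß cubic. The cubic is smooth, nodal or cuspidal in the three cases of Theorem A.*
2. *The algebra $L(\mathfrak g,\nu)$ has an elliptic solution if and only if $\nu$ belongs to a commuting triple of automorphisms of $\mathfrak g$ with no non-zero common fixed vector.*
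3. *An affine type has a realization $L(\mathfrak g,\nu)$ with an elliptic solution if and only if it is $A_n^{(1)}$ or one of*

$$C_2^{(1)},\ B_3^{(1)},\ D_4^{(1)},\ D_5^{(1)},\ D_6^{(1)},\quad A_2^{(2)},\ A_3^{(2)},\ A_5^{(2)},\ A_7^{(2)},\ D_4^{(2)},\ D_5^{(2)},$$
$$G_2^{(1)},\ F_4^{(1)},\ E_6^{(1)},\ E_7^{(1)},\ E_8^{(1)},\ E_6^{(2)},\ D_4^{(3)}.$$

For example, $\mathfrak e_8$ has such a triple of automorphisms of order five. Write $\mathfrak g_{m,k,l}$ for the joint eigenspaces and $c_{m,k,l}\in\mathfrak g_{-m,-k,-l}\otimes\mathfrak g_{m,k,l}$ for the components of the Casimir element. Let $\Gamma=\mathbb Z+\mathbb Z\tau$, let $\theta$ be the odd Jacobi theta function, and put

$$\varphi(\xi,u)=\frac{\theta'(0)\,\theta(u+\xi)}{\theta(\xi)\,\theta(u)}.$$

For each $\eta\notin\mathbb Q+\mathbb Q\tau$ we obtain an elliptic solution of (1) of type $E_8^{(1)}$:

$$r(u)=\sum_{m\in\mathbb Z}\ \sum_{k,l=0}^{4}e^{2\pi iku/5}\,\varphi\Bigl(\frac{k\tau-l}{5}+m\eta,\,u\Bigr)\,(t^{-m}\otimes t^m)\,c_{m,k,l}. \tag{5}$$

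The term $m=k=l=0$ is absent, because $\mathfrak g_{0,0,0}=0$.

We treat only the difference form (1) of the equation. We also do not classify the trigonometric and rational solutions by combinatorial data, as is done in finite dimension in [4] and [16].

**Notations and terminology.**

- $K=\mathbb C((z))$, $O=\mathbb C[[z]]$ and $\partial=d/dz$.
- For a vector space $V$ we write $V_K=V\otimes K$ and $V_O=V\otimes O$. The order $\operatorname{ord}s$ of $0\ne s\in V_K$ is the least exponent of $z$ occurring in $s$.
- An action is *locally finite* if every vector lies in a finite-dimensional invariant subspace.
- $L$ is always central graded simple. In particular, $[L,L]=L$ and the centre of $L$ is zero.

**Plan of the paper and overview of methods.** As in [1, 7, 9], a solution gives a subalgebra $W\subset L_K$ complementary to $L_O$ (Section 2). In finite dimension one finds the curve from the ring of series that multiply $W$ into itself. In infinite dimension there is no evident way to produce a non-constant element of that ring.

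The main new step is a zero estimate that replaces it (Section 3): a non-zero sum of $k$-fold tensor products of elements of $W$ vanishes to order $O(k)$. In Section 4 a dimension count turns this into an algebraic curve with a regular vector field. That way of proving algebraicity goes back to Poincaré and Siegel; see [6]. Sections 5, 6 and 7 prove Theorems A, B and C.

The construction of solutions from commuting automorphisms is Belavin's [3]; see also [15]. Elliptic structures on the sine algebra appear in [13]. Commuting triples with finite centralizer were studied by Kac and Smilga [12] and by Borel, Friedman and Morgan [5]. We derive the facts about triples that we need, since outer automorphisms must be included.

## 2. Some algebraic preliminaries

### 2.1. The operator form of the equation

Suppose that $L$ has an invariant form. A homogeneous tensor $r(u)$ is understood through its two contractions. These are mutually adjoint degree-preserving maps $R,R^*:L\to L\otimes\mathbb C((u))$. Pairing the first two factors of (1) with $a\otimes b$ gives

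$$[R(u+v)a,R(v)b]=-R(u+v)[a,R^*(u)b]+R(v)[R(u)a,b]. \tag{6}$$

In particular, every unitary solution satisfies (1). The converse follows as in [4].

**Lemma 2.1.** *Suppose that (6) holds, that $R$ has a pole of finite order at $0$, and that the coefficients of the series $R(u)a$ generate $L$. Then a scalar multiple of $R$ is a unitary solution.*

*Proof.* Write $R(v)=Bv^{-k}+B'v^{1-k}+\cdots$ with $B\neq0$ and $k\ge1$. Expand (6) in powers of $v$. The coefficient of $v^{-k}$ gives $[R(u)a,Bb]=B[R(u)a,b]$. Hence $B$ commutes with $\operatorname{ad}L$, and we may assume $B=1$.

If $k\ge2$, the next coefficient gives

$$[R'(u)a,b]+[R(u)a,B'b]=B'[R(u)a,b].$$

The coefficient of $u^{-k-1}$ in this identity says that $[a,b]=0$ for all $a,b$, which is false. So $k=1$. Finally, the residue of (6) along $u+v=0$ gives $[a,R(-u)b+R^*(u)b]=0$. Therefore $R^*(u)=-R(-u)$. ∎

### 2.2. The subalgebra attached to a solution

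From now on $R$ is a solution, and no invariant form is assumed. Put

$$W=\operatorname{span}_{\mathbb C}\{\partial^kR(z)a: k\ge0,\ a\in L\}\subset L_K.$$

**Lemma 2.2.** *The space $W$ is a graded, $\partial$-stable Lie subalgebra, and $L_K=W\oplus L_O$.*

*Proof.* The principal part of $\partial^kR(z)a$ is $(-1)^kk!\,a\,z^{-k-1}$. This proves the decomposition.

Put $v=z$ in (3) and expand in powers of $u$. Each coefficient on the right is a finite sum of elements of $W$. Hence $[\partial^kR(z)a,R(z)b]\in W$ for all $k$. The Leibniz rule and induction on $j$ give $[\partial^kR(z)a,\partial^jR(z)b]\in W$. ∎

In particular, every non-zero element of $W$ has negative order.

### 2.3. The multiplication algebra

Let $\mathcal M\subset\operatorname{End}(L)$ be the unital algebra generated by the operators $\operatorname{ad}x$ and the projections onto the graded components. Let $\mathcal M_+$ be the ideal spanned by the words that contain at least one $\operatorname{ad}x$.

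**Lemma 2.3.** *Let $0\ne a\in L$.*

1. *We have $\mathcal M_+a=L$.*
2. *If $U\subset L$ is finite-dimensional and $\lambda\in U^*$, then some $T\in\mathcal M_+$ satisfies $Tx=\lambda(x)a$ for all $x\in U$.*
3. *Let $T\in\mathcal M_+$. For every sufficiently large $N$ there is a $K$-linear operator $\widehat T$ on $L_K$ such that $\widehat TW\subset W$, and $z^N\widehat T$ preserves $L_O$ and reduces to $T$ modulo $z$.*

*Proof.* The space $\mathcal M_+a$ is a graded ideal. It is non-zero because the centre is zero. This proves (1).

Thus $L$ is a simple $\mathcal M$-module, and its endomorphisms are scalars by assumption. The Jacobson density theorem realizes the map in (2) by an element of $\mathcal M$. Composing with an element of $\mathcal M_+$ that fixes $a$ proves (2).

For (3), it suffices to treat one word, containing $\operatorname{ad}x_1,\dots,\operatorname{ad}x_p$ with $1\le p\le N$. Replace $x_j$ by $R(z)x_j$ for $j\ge2$. Replace $x_1$ by the element of $W$ with principal part $x_1z^{-(N-p+1)}$. By Lemma 2.2, the resulting operator has the stated properties. ∎

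## 3. A zero estimate

For a finite-dimensional graded subspace $U\subset L$, put $W_U=W\cap U_K$. Let $W_U^{(k)}\subset(U^{\otimes k})_K$ be the $\mathbb C$-span of the products $s_1\otimes_K\dots\otimes_Ks_k$ with $s_j\in W_U$. Poles may cancel in a sum of such products. Simplicity of $L$ limits how far the cancellation can go.

**Proposition 3.1.** *There is a constant $C=C(U)$ such that $\operatorname{ord}s\le Ck$ for all $k\ge1$ and all non-zero $s\in W_U^{(k)}$.*

*Proof.* Choose $a,b\in L$ with $[a,b]\neq0$, and a basis $\lambda_1,\dots,\lambda_n$ of $U^*$. By Lemma 2.3 there are $T,T_1,\dots,T_n\in\mathcal M_+$ with

$$T[a,b]=b,\qquad T_ix=\lambda_i(x)a\quad(x\in U).$$

Choose lifts $\widehat T,\widehat T_i$ as in Lemma 2.3(3), all with the same $N$. For a multi-index $I=(i_1,\dots,i_k)$ define a $K$-linear map $\Phi_I:(U^{\otimes k})_K\to L_K$ by

$$\Phi_I(s_1\otimes\dots\otimes s_k)=\bigl(\widehat T\circ\operatorname{ad}(\widehat T_{i_1}s_1)\bigr)\cdots\bigl(\widehat T\circ\operatorname{ad}(\widehat T_{i_k}s_k)\bigr)\,R(z)b.$$

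Since $W$ is a subalgebra, $\Phi_I$ maps $W_U^{(k)}$ into $W$. Moreover, $z^{2Nk+1}\Phi_I$ maps $(U^{\otimes k})_O$ into $L_O$. Its reduction modulo $z$ is

$$x_1\otimes\dots\otimes x_k\longmapsto\lambda_{i_1}(x_1)\cdots\lambda_{i_k}(x_k)\,b.$$

Given $0\ne s\in W_U^{(k)}$, choose $I$ so that this reduction does not kill the leading coefficient of $s$. Then $\Phi_I(s)$ is a non-zero element of $W$ of order $\operatorname{ord}s-2Nk-1$. This order is negative, so $\operatorname{ord}s\le2Nk$. ∎

## 4. From solutions of the CYBE to algebraic curves

Call a non-zero finite-dimensional graded subspace $U$ *full* if $W_U$ spans $U_K$ over $K$.

**Lemma 4.1.** *The algebra $L$ is the directed union of its full subspaces, and $W$ is the union of the corresponding spaces $W_U$.*

*Proof.* Let $U$ be any finite-dimensional graded subspace. The $K$-span of $W_U$ is $\partial$-stable. Take its reduced echelon basis with respect to a basis of $U$. The derivative of a basis vector lies in the span and has zero pivot coordinates, so it vanishes. Hence the span is $U'_K$ for a graded subspace $U'\subset U$, and $W_{U'}=W_U$. Thus $U'$ is full or zero.

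If $U$ contains the coefficients of $R(z)a$, then $a\in U'$. A sum of two full subspaces is full. Both claims follow. ∎

**Theorem 4.2.** *There is a smooth projective curve $X$, with function field $F\subset K$, having the following properties.*

1. *The restriction of $\operatorname{ord}$ to $F$ is the normalized valuation of a point $o\in X$.*
2. *The derivation $\partial$ preserves $F$. It is a regular vector field on $X$ and does not vanish at $o$.*
3. *Let $U$ be full, and let $s_1,\dots,s_n\in W_U$ be a $K$-basis of $U_K$. The coordinates of all elements of $W_U$ in this basis lie in $F$. Their poles on $X\setminus\{o\}$ are bounded by a single divisor.*

*Proof.* We first construct a curve for a fixed $U$. Identify $\Lambda^nU$ with $\mathbb C$. Let $\Delta\subset K$ be the span of the determinants of $n$-tuples of elements of $W_U$. This space is $\partial$-stable. Put

$$\delta=s_1\wedge\dots\wedge s_n,\qquad F_U=\mathbb C(\Delta/\delta).$$

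The field $F_U$ is $\partial$-stable and does not depend on the basis. By Cramer's rule, the coordinates in (3) lie in $\Delta/\delta$. They generate $F_U$. Their pole orders at $z=0$ are unbounded, because this is true of the elements of $W_U$.

A product of $k$ determinants is an element of $W_U^{(nk)}$. By Proposition 3.1 there is therefore an $M\ge0$ such that

$$\operatorname{ord}f\le Mk\qquad\text{for }0\ne f\in(\Delta/\delta)^k. \tag{7}$$

Here the $k$-th power of a subspace of $K$ is the span of its $k$-fold products.

*Step 1: the curve.* Choose $f_0=g_0/\delta\in\Delta/\delta$ with a pole of order greater than $M$. Let $S_0$ be the span of $1$, $f_0$, $\partial g_0/\delta$ and $\partial\delta/\delta$. Then $\mathbb C(S_0)$ contains $\partial f_0/f_0$, which has order $-1$.

Let $S$ be finite-dimensional with $S_0\subset S\subset\Delta/\delta$, and let $d_S$ be the largest pole order in $S$. By (7), the orders of the non-zero elements of $S^k$ lie between $-kd_S$ and $kM$. Hence

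$$\dim S^k\le k(d_S+M)+1. \tag{8}$$

Two algebraically independent elements of $S$ would force quadratic growth. So $\mathbb C(S)$ is the function field of a smooth projective curve $X_S$. It contains an element of order $-1$, so $\operatorname{ord}$ is the normalized valuation of a point $o_S$.

Let $Z_S$ be the least divisor with $S\subset H^0(X_S,\mathcal O(Z_S))$. It is effective, and its multiplicity at $o_S$ is $d_S$. The linear system $S$ has no base points and maps $X_S$ birationally onto a projective curve of degree $\deg Z_S$. The Hilbert function of this curve is $\dim S^k$. Thus (8) gives

$$\deg(Z_S-d_S\,o_S)\le M. \tag{9}$$

Consider the covering $X_S\to X_{S_0}$. At every point over $o_{S_0}$ the function $f_0$ has a pole of order greater than $M$. By (9), the only such point is $o_S$. The covering is unramified there, so it has degree one.

Consequently $F_U=\mathbb C(S_0)$. Write $X_U=X_{S_0}$ and $o=o_{S_0}$. The divisors in (9) increase with $S$ and have bounded degree, so they stabilize. This proves (1) and (3) for $X_U$.

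*Step 2: the vector field.* If $f\in F_U$ has order $1$, then $\partial f$ has order $0$. So $\partial$ is regular and non-zero at $o$.

Let $p\ne o$, with valuation $v_p$. By Step 1 we can choose $\delta_p\in\Delta$ for which $v_p(\delta_p/\delta)$ is minimal. The ring $B=\mathbb C[\Delta/\delta_p]$ lies in $\mathcal O_p$ and has fraction field $F_U$. It is $\partial$-stable, because

$$\partial\Bigl(\frac g{\delta_p}\Bigr)=\frac{\partial g}{\delta_p}-\frac g{\delta_p}\cdot\frac{\partial\delta_p}{\delta_p}.$$

Suppose that $\partial$ has a pole of order $e-1\ge1$ at $p$. Then $v_p(\partial f)=v_p(f)-e$ whenever $f\neq0$ and $v_p(f)\ne0$. Repeated differentiation in $B$ never produces a pole, so $e$ divides $v_p(f)$ for every non-zero $f\in B$. The same then holds in its fraction field, which contains a local parameter. This contradiction proves (2).

*Step 3: independence of $U$.* Let $U\subset U'$ be full. Extend $s_1,\dots,s_n$ to a basis of $U'_K$ consisting of elements of $W_{U'}$. The coordinates of the elements of $W_U$ are then among those of $W_{U'}$. So $F_U\subset F_{U'}$, and we get a covering $X_{U'}\to X_U$ that is unramified at $o$.

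These coordinates have unbounded poles at every point over $o$. By (3) for $U'$, there is only one such point. Hence $F_U=F_{U'}$. ∎

## 5. Proof of the trichotomy

### 5.1. Meromorphic continuation and monodromy

A smooth projective curve with a non-zero regular vector field has genus at most one. In genus one the field has no zeros. On $\mathbb P^1$ it has two simple zeros or one double zero.

Let $X^\circ$ be the complement of the zeros of $\partial$. In all three cases, the flow of $\partial$ starting at $o$ identifies $X^\circ$ with $\mathbb C/\Gamma$. The group $\Gamma$ is discrete, of rank $2$, $1$ or $0$ respectively. The embedding $F\subset K$ is Laurent expansion in the coordinate $u$ of $\mathbb C$, so we now write $u$ for $z$.

For $U$ full, define a subsheaf $\mathcal V_U$ of the constant sheaf $FW_U$ by its stalks:

$$(\mathcal V_U)_p=\mathcal O_pW_U\quad(p\ne o),\qquad(\mathcal V_U)_o=FW_U\cap U_O.$$

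By Theorem 4.2 this is a vector bundle on $X$, stable under $\partial$. Its completion at $o$ is $U_O$.

Over $X^\circ$, the operator $\partial$ defines a holomorphic connection on $\mathcal V_U$. The formal flat sections at $o$ are the constants in $U$. Pull the bundle back to $\mathbb C$ and trivialize it by flat sections. Then each $s\in W_U$ becomes a meromorphic function $\mathbb C\to U$ with the given Laurent series at $0$. It has poles only in $\Gamma$, and

$$s(u+\gamma)=\sigma_\gamma s(u), \tag{10}$$

where $\sigma:\Gamma\to GL(U)$ is the monodromy.

For any fixed $u\notin\Gamma$, the values $s(u)$ span $U$. Hence (10) determines $\sigma$, and the actions for different $U$ combine into a locally finite action on $L$. Since $W$ is a graded subalgebra, (10) shows that each $\sigma_\gamma$ is a degree-preserving automorphism. The residue of $R$ at $\gamma$ is $\sigma_\gamma$, so the set of poles is exactly $\Gamma$.

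Equation (3) now holds as an identity of meromorphic functions. Replace $u$ by $u+\gamma$ and take the residue at $u=0$. We get

$$\sigma_\gamma R(v)[a,\sigma_\gamma^{-1}b]=R(v)[\sigma_\gamma a,b].$$

Since $[L,L]=L$, this proves (4).

### 5.2. The cases of genus zero

Suppose that $X=\mathbb P^1$, and let $Z=X\setminus X^\circ$. The vector field vanishes on $Z$. Hence $\partial$ preserves each of the finite-dimensional spaces $H^0(X,\mathcal V_U(kZ))$. Their union is $H^0(X^\circ,\mathcal V_U)$. Every section over $X^\circ$ therefore satisfies a linear differential equation with constant coefficients, and so is an exponential polynomial in $u$.

*The case of rank one.* Rescale so that $\Gamma=2\pi i\mathbb Z$. Then $(e^u-1)R(u)a$ is a section over $X^\circ$, hence an exponential polynomial. Take the Jordan decomposition

$$\sigma_{2\pi i}=\sigma_s\,e^{2\pi iD}.$$

Here $\sigma_s$ is a diagonalizable automorphism and $D$ is a locally nilpotent derivation. Both commute with $R$. Replace $R$ by $e^{-uD}R$, which has monodromy $\sigma_s$.

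If $\sigma_sa=e^{2\pi ic}a$, then (4) shows that $e^{-cu}(e^u-1)R(u)a$ is $2\pi i$-periodic. A periodic exponential polynomial of this kind is a Laurent polynomial in $e^u$.

If $L$ is finitely generated, the eigenvalues of $\sigma_s$ generate a finitely generated subgroup of $\mathbb C^*$. Write it as the product of a finite group and a free group. Choose a homomorphism $h$ from it to $\mathbb C$ with $e^{2\pi ih(x)}=x$ on the free factor. Then $h(\sigma_s)$ is a derivation commuting with $R$. The solution $e^{-uh(\sigma_s)}R(u)$ has monodromy of finite order $n$, so it is rational in $e^{u/n}$.

*The case of rank zero.* The union $\mathfrak L$ of the spaces $H^0(X^\circ,\mathcal V_U)$ equals $\mathbb C[u^{\pm1}]W\cap L_O$. It is a $\partial$-stable Lie algebra over $\mathbb C[u]$, and evaluation at $0$ identifies $\mathfrak L/u\mathfrak L$ with $L$.

The generalized eigenspaces of $\partial$ are the $\mathbb C[u]$-modules $\mathfrak L^c=\mathfrak L\cap e^{cu}L[u]$. They form a grading of $\mathfrak L$, so their images $L^c$ form a grading of $L$. All derivatives at $0$ of an element of $\mathfrak L^c$ lie in $L^c$. Hence $\mathfrak L^c\subset e^{cu}L^c[u]$.

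Let $D$ be the derivation acting by $c$ on $L^c$. It has degree zero, since $\mathfrak L$ inherits the original grading of $L$. As $uR(u)a\in\mathfrak L$, the operator $P(u)=e^{-uD}R(u)$ satisfies $P(u)a\in a/u+L[u]$. Substitute $R=e^{uD}P$ in (3) and apply $e^{-vD}$. The result is the case $w=u$ of

$$[e^{wD}P(u+v)a,P(v)b]=e^{wD}P(u+v)[a,e^{-wD}P(-u)b]+P(v)[e^{wD}P(u)a,b].$$

The functions $e^{cu}$ are linearly independent over $\mathbb C(u,v)$, so this identity holds with $w$ an independent variable. Its residue at $u=0$ shows, as in Section 5.1, that $D$ commutes with $P$. Its value at $w=0$ shows that $P$ is a solution. Thus $R$ is equivalent to the rational solution $P$. Theorem A is proven. ∎

**Remark 5.1.** If $R$ is unitary, taking adjoints in (4) shows that $\sigma$ preserves the form. The derivations used in the case of rank one are then skew. In the case of rank zero, unitarity gives

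$$e^{(c+c')u}\langle P(u)a,b\rangle=-\langle a,P(-u)b\rangle\qquad(a\in L^c,\ b\in L^{c'}).$$

Hence $\langle a,b\rangle=0$ unless $c+c'=0$, and $D$ is skew again. So the normal forms of a unitary solution are unitary.

## 6. Acyclic sheaves on elliptic curves and elliptic solutions

Let $\Gamma$ be a lattice and $E=\mathbb C/\Gamma$. A character $\chi$ of $\Gamma$ defines a line bundle of degree zero on $E$. It is trivial if and only if $\chi(\gamma)=e^{c\gamma}$ for some $c$. Otherwise it is acyclic.

*Proof of Theorem B.* Let $R$ be an elliptic solution. Suppose that $\sigma_\gamma a=e^{c\gamma}a$ for all $\gamma$, with $a\ne0$. By (4), the function $e^{-cu}R(u)a$ is elliptic with a single simple pole. This is impossible, so $\sigma$ is non-resonant.

Conversely, let $\sigma$ be locally finite and non-resonant. The flat bundle attached to a finite-dimensional invariant subspace is a successive extension of acyclic line bundles. The union $\mathcal A$ of these bundles is therefore an acyclic sheaf of Lie algebras. For each $a\in L$ there is a unique section of $\mathcal A(o)$ with residue $a$. We denote it by $R(u)a$. By uniqueness, $R$ preserves degrees, and every solution with monodromy $\sigma$ equals $R$.

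For $x\not\equiv y \pmod\Gamma$, consider the function

$$z\longmapsto[R(z-x)a,R(z-y)b]-R(z-x)[a,R(x-y)b]-R(z-y)[R(y-x)a,b].$$

It is a section of $\mathcal A(x+y)$ whose residues at $x$ and $y$ vanish. So it is zero, and this is (3). Moreover, $z\mapsto R(z-x)a$ is the section $\mathrm{res}_x^{-1}(a)$. Hence $R(y-x)$ is the map (2).

If $\sigma$ preserves the form, then $\langle R(z-x)a,R(z-y)b\rangle$ is an elliptic function of $z$. The sum of its residues vanishes, which is unitarity. The converse is in Remark 5.1. ∎

Let $\Gamma=\mathbb Z+\mathbb Z\tau$. We have $\varphi(\xi,u+1)=\varphi(\xi,u)$ and $\varphi(\xi,u+\tau)=e^{-2\pi i\xi}\varphi(\xi,u)$. Thus on eigenvectors the solution is

$$R(u)a=e^{cu}\varphi(\xi,u)\,a\qquad\text{if }\ \sigma_1a=e^ca,\quad\sigma_\tau a=e^{c\tau-2\pi i\xi}a. \tag{11}$$

The next consequence uses the trivial grading, so it involves no homogeneity assumption.

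**Corollary 6.1.** *Let $L$ be the Kac–Moody algebra of an indecomposable, symmetrizable, invertible Cartan matrix of indefinite type, for instance $E_{10}$. Then every solution for $L$ is trigonometric or rational.*

*Proof.* The algebra $L$ is simple [11, Proposition 1.7] and finitely generated. Its derivations are inner. Indeed, each is a finite sum of weight vectors for the Cartan subalgebra $\mathfrak h$. Those of non-zero weight are inner, since $[\operatorname{ad}h,D]=-\operatorname{ad}(Dh)$. One of weight zero kills $\mathfrak h$ and multiplies $e_i$ and $f_i$ by opposite scalars, so it lies in $\operatorname{ad}\mathfrak h$.

Suppose that $\sigma$ is a locally finite, non-resonant action of a lattice. Choose a finite-dimensional invariant subspace $U$ that generates $L$. The Zariski closure $G$ of $\sigma(\Gamma)$ in $GL(U)$ is abelian and acts on $L$ by automorphisms.

If $\dim G>0$, then a non-zero derivation $\operatorname{ad}x$ commutes with $\sigma$. So $\sigma$ fixes $x$, which is excluded. Hence $G$ is finite, and $L$ is graded by its character group with zero identity component.

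A Lie algebra graded by a finite group satisfies a polynomial identity whenever its identity component does [2]. So $L$ satisfies such an identity. On the other hand, $L$ has a positive root $\alpha$ with $(\alpha|\alpha)<0$. The sum of the root spaces $L_{j\alpha}$, $j\ge1$, is an infinite-dimensional free Lie algebra [11, Proposition 5.5, Theorem 5.6, Corollary 11.12]. This is a contradiction. ∎

## 7. Loop algebras, Weierstraß curves and commuting triples

In this section $L=L(\mathfrak g,\nu)$, with components $L_m=\mathfrak g_mt^m$.

### 7.1. The sheaf on a Weierstraß curve

*Proof of Theorem C(1).* Let $R$ be unitary, and put $W_m=W\cap(L_m)_K$. Then $(L_m)_K=W_m\oplus(L_m)_O$, so every non-zero $L_m$ is full.

For small $x$ and $y$, integrate $\langle R(z-x)a,R(z-y)b\rangle$ over a small circle containing both points. By unitarity the result is zero. Differentiating in $x$ and $y$ shows that $W$ is isotropic for the pairing $\operatorname{res}_0\langle s,s'\rangle\,du$. The complement $L_O$ is isotropic too. Hence $W_m$ is exactly the annihilator of $W_{-m}$ in $(L_m)_K$.

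For $s\in W_m$ and $s'\in W_{-m}$ we have

$$\langle s,s'\rangle=\sum_{j=0}^{\ell-1}\operatorname{tr}\bigl(\operatorname{ad}s\operatorname{ad}s'\mid(L_j)_K\bigr).$$

Each operator in this sum preserves $W_j$. It is therefore an endomorphism of $\mathcal V_{L_j}$ over $X\setminus\{o\}$, and its trace is regular there. It follows that $\langle s,s'\rangle$ lies in

$$B=\{f\in\mathcal O(X\setminus\{o\}):\operatorname{res}_of\,du=0\}.$$

By the residue theorem, the condition defining $B$ is empty in the elliptic case. In the trigonometric case it says that $f$ takes equal values at the two zeros of $\partial$. In the rational case it says that $df$ vanishes at the double zero. So $B=\mathcal O(E\setminus\{o\})$ for a smooth, nodal or cuspidal Weierstraß cubic $E$.

For $f\in B$ we have $\operatorname{res}_o\langle fs,s'\rangle\,du=0$, because $B$ is a ring. Hence $fW_m\subset W_m$. The $B$-module $W_m$ is finitely generated, since $B$ has elements with poles of orders $2$ and $3$. Its rank is $\dim L_m$ by Theorem 4.2.

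Glue $W_m$ to $(L_m)_O$ at $o$ to get a torsion-free sheaf $\mathcal A_m$ on $E$. Its cohomology is computed by the map $W_m\oplus(L_m)_O\to(L_m)_K$, which is bijective. Thus $\mathcal A=\bigoplus_m\mathcal A_m$ is an acyclic sheaf of Lie algebras, and $R(u)a=\mathrm{res}_o^{-1}(a)$.

The operator $\partial$ preserves each $\mathcal A_m$. Its flow lifts the translations of $E$ to these sheaves, so $R(y-x)$ is the map (2) in the flat trivialization. ∎

### 7.2. Elliptic solutions and triples

Call a commuting triple in $\operatorname{Aut}(\mathfrak g)$ *isolated* if it has no non-zero common fixed vector. An isolated triple generates a finite group. Indeed, it fixes the Lie algebra of the Zariski closure of that group, and this Lie algebra lies in $\mathfrak g$.

The following proposition implies Theorem C(2).

**Proposition 7.1.** *The monodromies of the elliptic solutions with lattice $\mathbb Z+\mathbb Z\tau$ are exactly the actions*

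$$\sigma_1(xt^m)=q_1^m\alpha_1(x)t^m,\qquad\sigma_\tau(xt^m)=q_2^m\alpha_2(x)t^m,$$

*where $q_1,q_2\in\mathbb C^*$ and the following conditions hold.*

- *The triple $(\nu,\alpha_1,\alpha_2)$ is isolated.*
- *Let $\eta\in\operatorname{Pic}^0(E)$ be the class of the character $(q_1,q_2)$. Then $\xi+m\eta\ne0$ for every $m\in\mathbb Z$ and every class $\xi$ of a joint eigenvalue of $(\alpha_1,\alpha_2)$ on $\mathfrak g_m$.*

*For an isolated triple, the second condition holds for all non-torsion $\eta$. All these solutions are unitary.*

*Proof.* Let $\rho$ be a degree-preserving automorphism of $L$. The operator $t^{-\ell}\rho\,t^\ell\rho^{-1}$ has degree zero and commutes with $\operatorname{ad}L$. So it is a scalar, say $q^\ell$.

After dividing by the rotation $xt^m\mapsto q^mxt^m$, the automorphism commutes with $t^\ell$. It then descends to an automorphism $\alpha$ of $\mathfrak g=L/(t^\ell-1)L$ that commutes with $\nu$. Hence $\rho(xt^m)=q^m\alpha(x)t^m$. Such maps preserve the form, and two of them commute exactly when the corresponding automorphisms of $\mathfrak g$ do.

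The second condition is non-resonance. For $m=0$ it implies the first. Conversely, for an isolated triple all the characters involved have finite order, and those occurring in $\mathfrak g_0$ are non-trivial. A non-trivial character of finite order gives a non-zero torsion class in $\operatorname{Pic}^0(E)$. So the second condition holds for non-torsion $\eta$. It remains to apply Theorem B. ∎

### 7.3. Existence of isolated triples

The image of a commuting triple in $\operatorname{Out}(\mathfrak g)$ is cyclic. After a change of generators by $GL_3(\mathbb Z)$, its first member is inner. Thus any isolated triple for $\mathfrak g$ settles the untwisted type. If one member has order $k$ in $\operatorname{Out}(\mathfrak g)$, the triple also settles the type $X^{(k)}$.

*Exceptional types.* We use the following automorphisms, each attached to one vertex of an affine Dynkin diagram [11, §8.6]. Here $H$ is the simply connected group with Lie algebra $\mathfrak g_0$, the element $\omega$ is central in $H$, and $\zeta_n=e^{2\pi i/n}$.

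| $\mathfrak g$ | order of $\nu$ | $H$ | $\mathfrak g_1$ | $\omega$ |
|---|---|---|---|---|
| $G_2$ | 2 | $SL_2^2$ | $\mathbb C^2\otimes S^3\mathbb C^2$ | $(-1,-1)$ |
| $D_4$ | 3 (outer) | $SL_3$ | $S^3\mathbb C^3$ | $\zeta_3$ |
| $F_4$ | 3 | $SL_3^2$ | $\mathbb C^3\otimes S^2\mathbb C^3$ | $(\zeta_3,\zeta_3)$ |
| $E_6$ | 3 | $SL_3^3$ | $\mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^3$ | $(\zeta_3,\zeta_3,\zeta_3)$ |
| $E_7$ | 4 | $SL_4^2\times SL_2$ | $\mathbb C^4\otimes\mathbb C^4\otimes\mathbb C^2$ | $(i,i,-1)$ |
| $E_8$ | 5 | $SL_5^2$ | $\mathbb C^5\otimes\Lambda^2\mathbb C^5$ | $(\zeta_5^3,\zeta_5)$ |

In each row, $\omega$ acts trivially on $\mathfrak g_0$ and $\mathfrak g_{\pm1}$. These spaces generate $\mathfrak g$, so $\omega$ acts trivially on $\mathfrak g$.

Each component of $\omega$ generates the centre of its factor $SL_n$. It is therefore the commutator of a clock matrix and a shift matrix, scaled to have determinant one. These two matrices have no common fixed vector in $\mathfrak{sl}_n$. Taking such a pair in every factor gives commuting automorphisms $\alpha_1,\alpha_2$ of $\mathfrak g$, and $(\nu,\alpha_1,\alpha_2)$ is isolated. For $E_8$, formula (11) now gives (5).

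For $E_6^{(2)}$, let $\vartheta$ be the outer involution of $\mathfrak e_6$ with fixed algebra $\mathfrak f_4$. Regard the triple for $F_4$ as acting on $\mathfrak e_6$. Since $\nu$ has order three, the powers of $\vartheta\nu$ include both $\vartheta$ and $\nu$. Hence $(\vartheta\nu,\alpha_1,\alpha_2)$ is isolated.

*Classical types.* For $A_n^{(1)}$, take the identity together with a clock matrix and a shift matrix.

In the remaining examples, the natural module $V$ is an orthogonal sum of pairwise non-isomorphic irreducible representations. Their commutant consists of self-adjoint operators, so there are no fixed vectors.

For $\mathfrak{so}_5$ and $\mathfrak{so}_7$, take a sum of distinct characters of $(\mathbb Z/2)^3$. For $\mathfrak{sl}_3$ and $\mathfrak{sl}_4$, take a sum of distinct characters of $(\mathbb Z/2)^2$ and add the outer automorphism $x\mapsto-x^t$.

Next, put $P=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The anticommuting pairs

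$$(P,Q),\qquad(iP,Q),\qquad(P,iQ),\qquad(iP,iQ)$$

give pairwise non-isomorphic irreducible representations $V_1,\dots,V_4$. Each preserves a non-degenerate bilinear form. The first three forms are symmetric and the last is alternating.

For $\mathfrak{sl}_6$ and $\mathfrak{sl}_8$, take $V_1\oplus V_2\oplus V_3$ and $V_1\oplus\dots\oplus V_4$. The third automorphism is $x\mapsto-x^*$, where $*$ is the adjoint for the sum of the forms.

For the orthogonal algebras, let a third generator act on $V_j$ by $\pm1$, and call the result $V_j^\pm$. For $\mathfrak{so}_8$ take $V_1^+\oplus V_1^-\oplus V_2^+\oplus V_3^+$. Add $V_2^-$ for $\mathfrak{so}_{10}$, and then $V_3^-$ for $\mathfrak{so}_{12}$. In dimensions $8$ and $10$ the first generator has determinant $-1$, so it is outer.

This accounts for every type in Theorem C(3).

### 7.4. Exclusion of the remaining types

The argument uses the description of gradings by projective representations; compare [10].

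Let $A$ be the finite group generated by an isolated triple. We may assume that either $\mathfrak g=\mathfrak{sp}(V)$, or $\mathfrak g=\mathfrak{so}(V)$ with $\dim V\ne8$, or $\mathfrak g=\mathfrak{sl}(V)$ and $A$ contains an outer automorphism $\psi$.

Let $A_0=A\cap PGL(V)$. In the first two cases $A_0=A$, and we let $b$ be the defining form. In the third case $A_0$ has index two, and $\psi(x)=-x^*$ for a non-degenerate bilinear form $b$. In all cases the preimage $\widetilde A_0\subset GL(V)$ preserves $b$ up to scalars. The group $A_0$ and its character group $\widehat A_0$ are generated by three elements.

The adjoint $*$ is an involution of the commutant of $\widetilde A_0$ in $\operatorname{End}(V)$. Its $(-1)$-eigenspace is $\mathfrak g^A=0$. Hence $*$ is the identity on the commutant. The commutant is then commutative and its idempotents are self-adjoint. So

$$V=M_1\perp\dots\perp M_k,$$

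with pairwise non-isomorphic irreducible summands.

Since $A_0$ is abelian, we have $M_j\cong M_1\otimes\chi_j$ for characters $\chi_j\in\widehat A_0$. These are distinct modulo the group $\Theta=\{\chi:M_1\otimes\chi\cong M_1\}$. Moreover, $\operatorname{End}(M_1)$ is the sum of the characters in $\Theta$, each taken once. Thus $|\Theta|=d^2$, where $d=\dim M_1$.

Commutators in $\widetilde A_0$ are scalars that preserve $b$, so they equal $\pm1$. Hence $\Theta$ is an elementary abelian $2$-group. Its rank is at most three, so $d\le2$.

Regard $b|_{M_j}$ as a form on $M_1$. The space of bilinear forms on $M_1$ is a sum of $d^2$ distinct eigenlines, indexed by $\Theta$. The form $b|_{M_j}$ spans the line indexed by $\chi_j^2$, so $\chi_j^2\in\Theta$. Each value of $\chi_j^2$ occurs for at most

$$|\widehat A_0[2]|/d^2\le8/d^2 \tag{12}$$

indices $j$. If $d=1$, the form on each summand is symmetric. If $d=2$, three of the eigenlines consist of symmetric forms and one of alternating forms.

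*The symplectic case.* Here $d=2$, and (12) gives $k\le2$. Hence $\dim V\le4$.

*The orthogonal case.* If $d=1$, then $\dim V\le8$. If $d=2$, then $k\le6$, so $\dim V$ is even and at most $12$.

In dimension $12$ the summands come in three pairs, and the members of a pair differ by a character of order two. An orthogonal lift of an element of $A$ has the same determinant on both members of a pair. Its determinant on $V$ is therefore $1$, so $A$ consists of inner automorphisms. This excludes $D_6^{(2)}$.

*The outer linear case.* The element $\psi^2\in A_0$ is conjugation by an operator $\varepsilon$. It equals $1$ on the summands with a symmetric form and $-1$ on those with an alternating form.

If $d=1$, then $\psi^2=1$ and $A=A_0\times\mathbb Z/2$. Hence $|\widehat A_0[2]|\le4$, and (12) gives $\dim V\le4$.

Let $d=2$, and suppose that $\chi_i^2=\chi_j^2$ for some $i\ne j$. Then $\Theta$ and $\chi_i\chi_j^{-1}$ generate a group of order eight, which must be $\widehat A_0[2]$. The characters in $\Theta$ are trivial on $\psi^2$, because $\varepsilon$ is scalar on $M_1$. So is $\chi_i\chi_j^{-1}$, because $\varepsilon$ has the same sign on $M_i$ and $M_j$.

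It follows that $\psi^2$ is a square in $A_0$. Hence $A\cong A_0\times\mathbb Z/2$, and this group needs four generators, a contradiction. The characters $\chi_j^2$ are therefore distinct, so $k\le4$. Thus, for $\dim V\ge3$, the only possible dimensions are $3$, $4$, $6$ and $8$.

Together with Section 7.3 and Proposition 7.1, this proves Theorem C. ∎

## References

1. R. Abedin, *Geometrization of solutions of the generalized classical Yang–Baxter equation and a new proof of the Belavin–Drinfeld trichotomy*, arXiv preprint (2021).
2. Yu. Bahturin, M. Zaicev, *Identities of graded algebras*, J. Algebra 205 (1998).
3. A. Belavin, *Discrete groups and the integrability of quantum systems*, Funct. Anal. Appl. 14 (1980).
4. A. Belavin, V. Drinfeld, *Solutions of the classical Yang–Baxter equation for simple Lie algebras*, Funct. Anal. Appl. 16 (1982).
5. A. Borel, R. Friedman, J. Morgan, *Almost commuting elements in compact Lie groups*, Mem. Amer. Math. Soc. 157 (2002).
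6. J.-B. Bost, *Algebraic leaves of algebraic foliations over number fields*, Publ. Math. IHÉS 93 (2001).
7. I. Burban, L. Galinat, *Torsion free sheaves on Weierstrass cubic curves and the classical Yang–Baxter equation*, Comm. Math. Phys. 364 (2018).
8. I. Burban, T. Henrich, *Vector bundles on plane cubic curves and the classical Yang–Baxter equation*, J. Eur. Math. Soc. 17 (2015).
9. I. Cherednik, *Definition of τ-functions for generalized affine Lie algebras*, Funct. Anal. Appl. 17 (1983).
10. A. Elduque, M. Kochetov, *Gradings on simple Lie algebras*, Amer. Math. Soc., 2013.
11. V. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.
12. V. Kac, A. Smilga, *Vacuum structure in supersymmetric Yang–Mills theories with any gauge group*, arXiv:hep-th/9902029.
13. B. Khesin, A. Levin, M. Olshanetsky, *Bihamiltonian structures and quadratic algebras in hydrodynamics and on non-commutative torus*, Comm. Math. Phys. 250 (2004).
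14. A. Polishchuk, *Classical Yang–Baxter equation and the $A_\infty$-constraint*, Adv. Math. 168 (2002).
15. N. Reshetikhin, L. Faddeev, *Hamiltonian structures for integrable models of field theory*, Theoret. Math. Phys. 56 (1983).
16. A. Stolin, *On rational solutions of Yang–Baxter equation for $\mathfrak{sl}(n)$*, Math. Scand. 69 (1991).
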